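\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{\mathrm{Aut}}
\def\Spec{\mathrm{Spec}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\ft{\mathfrak{t}}
\def\git{/\!/}

\title[Local K-moduli of foldable surfaces]{Blow-ups, torus weights and local K-moduli of foldable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tipler's theorem that, near a foldable toric surface, the moduli space of polarised cscK surfaces is a finite quotient of a Gorenstein affine toric variety with terminal singularities. The proof rests on the exact sequence of a blow-up and on an elementary lemma about torus quotients. The finite group is the stabiliser of the polarisation in the symmetry group of the fan, and an example shows that this correction to the original statement is necessary.
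\end{abstract}

\maketitle

\section{Introduction}

Polarised manifolds with a K\"ahler metric of constant scalar curvature (cscK metric) have a Hausdorff moduli space $\cM$. It was constructed by Fujiki and Schumacher \cite{FS} when automorphism groups are discrete, and by Dervan and Naumann \cite{DN} in general. Its charts are GIT quotients of deformation spaces, so it may be singular at manifolds with many automorphisms, such as the toric ones. Tipler \cite{Tip} described these singularities for the following class of surfaces.

\begin{definition}
Let $X$ be a smooth complete toric surface, with lattice $N$ and fan $\Sigma$, and let $G=\Aut(N,\Sigma)$ be the finite group of automorphisms of $N$ preserving $\Sigma$. The surface $X$ is {\it foldable} if $G$ contains an element of determinant $1$ other than the identity.
\end{definition}

In the notation of \cite{Tip}, this says that $G$ is neither the trivial group $C_1$ nor the group $D_1$ generated by a reflection. Our purpose is to give a simpler proof of the main result of that paper.

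\begin{theorem}[cf. {\cite[Theorem 1.5]{Tip}}]
\label{theo:main}
Let $X$ be a foldable surface. There is a Gorenstein toric affine $G$-variety $W$, with at worst terminal singularities and with a torus fixed point $x$, such that:
\begin{enumerate}
\item[(i)] $W/G= H^1(X,TX)\git\Aut(X)$;
\item[(ii)] for every cscK class $\Om$ on $X$, with stabiliser $G_\Om\subset G$, there is an isomorphism of germs of complex spaces
$$(\cM,[X,\Om])\simeq (W/G_\Om,x).$$
\end{enumerate}
In particular, this germ is $(W/G,x)$ when $\Om$ is $G$-invariant.
\end{theorem}

\begin{remark}
In \cite{Tip}, the germ is stated to be $(W/G,x)$ for every $\Om$. What is established there is (i). The link with $\cM$ is made in \cite[Proposition 2.3]{Tip} by identifying $\Aut(X,\Om)$ with $\Aut(X)$, and this requires $\Om$ to be $G$-invariant. Without that assumption the printed statement is false, for any choice of $W$ (Proposition \ref{prop:counter}). Writing $G_\Om$ in (ii) is therefore a necessary correction.
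\end{remark}

The original proof computes $\Aut(X)$ from theorems of Matsushima--Lichnerowicz, Demazure and Nill, and the torus weights of $H^1(X,TX)$ from Ilten's formula \cite{Ilt}. It then reduces to three non-rigid model surfaces. Four properties are checked on their lists of weights and carried through blow-ups: saturation of a sublattice, strict convexity of a cone, primitivity of its generators, and absence of extra lattice points in a polytope.

The argument below needs neither those theorems nor those verifications. Except for $\P^2$ and $\P^1\times\P^1$, a foldable surface is obtained from the del Pezzo surface of degree six by repeatedly blowing up orbits of a rotation. The space $H^1(X,TX)$ is then the sum of the tangent planes at the blown-up points. Each orbit of weights sums to zero, and each tangent plane contributes a basis of the character lattice. Lemma \ref{lem:torus} turns these two facts directly into the theorem.

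We keep from \cite{Tip} the local chart of $\cM$, the equivariant contraction of $(-1)$-curves, and the use of orbit sums for the Gorenstein property (for which see also \cite{Sta}). The description of deformations by moving blown-up points is classical; it is used for one foldable surface by Rollin and Tipler \cite[Section 1.1]{RT}, and is related to \cite[Corollary 1.6]{Ilt}. The closest precedent for Lemma \ref{lem:torus} is due to Casalaina-Martin, Kass and Viviani \cite[Theorem B]{CKV}, who obtain the same conclusion for the pairs of opposite weights attached to the edges of a graph.

Section \ref{sec:background} states the two general results that we quote. Theorem \ref{theo:main} is proved in Sections \ref{sec:foldable} and \ref{sec:local}. Section \ref{sec:discussion}, which plays no part in the proof, contains the counterexample.

\subsection*{Notations}
We write $T$ for the torus of $X$, $\ft$ for its Lie algebra and $M$ for its character lattice. The group $G$ acts on $X$ by toric automorphisms, and on $M$ by $gm=m\circ g^{-1}$. A polarisation is a K\"ahler class $\Om$, and $\Aut(X,\Om)$ is the group of automorphisms preserving it. For a representation $V$ of a reductive group $\Gamma$, we set $V\git\Gamma=\Spec\,\C[V]^\Gamma$. A point and its image in a quotient are given the same name.

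\section{Background on cscK moduli and toric singularities}
\label{sec:background}

The analytic input is the same as in \cite{Tip}.

\begin{theorem}[\cite{DN,RT}]
\label{theo:chart}
Let $(X,\Om)$ be a simply connected compact polarised cscK manifold with $H^2(X,\cO_X)=H^2(X,TX)=0$. Then
$$(\cM,[X,\Om])\simeq\big(H^1(X,TX)\git\Aut(X,\Om),0\big).$$
\end{theorem}

Indeed, the chart of $\cM$ at $[X,\Om]$ is by construction the GIT quotient of the Kuranishi space of $(X,\Om)$ by $\Aut(X,\Om)$ \cite[Sections 2.3 and 3]{DN}. Under the stated hypotheses, deformations of $X$ are unobstructed and $\Om$ stays K\"ahler along them, and this Kuranishi space is equivariantly a neighbourhood of $0$ in $H^1(X,TX)$ \cite[Section 2.4]{RT}. Recall that a smooth complete toric surface is simply connected and has $H^2(X,\cO_X)=0$.

We also use the standard description of toric singularities.

\begin{proposition}[{\cite[Propositions 8.2.12 and 11.4.12]{CLS}}]
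\label{prop:criterion}
The affine toric variety of a strictly convex rational polyhedral cone is Gorenstein if and only if some integral linear form equals $1$ on all primitive ray generators. In that case, it is terminal if and only if the convex hull of $0$ and these generators contains no further lattice point.
\end{proposition}

\section{Foldable surfaces as blow-ups}
\label{sec:foldable}

Let $X$ be foldable. A non-trivial element of $G$ of determinant $1$ is a rotation for a $G$-invariant euclidean metric. Its trace is an integer, so its order is $2$, $3$, $4$ or $6$. Taking a power, we fix a rotation $g\in G$ of angle $2\pi/p$ with $p\in\{2,3\}$. On both $N$ and $M$,
\begin{equation}
\label{eq:sum}
1+g+\dots+g^{p-1}=0.
\end{equation}
For a $g$-invariant smooth complete fan with $r$ rays, we number the primitive ray generators $u_i$, $i\in\Z/r$, counterclockwise. Then $p$ divides $r$ and $gu_i=u_{i+r/p}$.

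Let $X_0$ be the blow-up of $\P^2$ at its three torus fixed points. Its fan is the {\it hexagon}, with ray generators $\pm u,\pm v,\pm(u+v)$ for a basis $(u,v)$ of $N$. The next lemma is a variant of \cite[Proposition 3.12]{Tip}.

\begin{lemma}
\label{lem:tower}
Unless $X$ is $\P^2$ or $\P^1\times\P^1$, there is a sequence of $g$-equivariant toric morphisms
$$X=X_n\to\dots\to X_1\to X_0,\qquad n\geq 0,$$
where $X_j\to X_{j-1}$ blows up the $p$ points of the $g$-orbit of a torus fixed point $z_j$.
\end{lemma}

\begin{proof}
If $r\geq5$, then $u_i=u_{i-1}+u_{i+1}$ for some $i$ \cite[Section 2.5]{Ful93}. As $r/p\geq2$, no two rays in the orbit of $u_i$ are adjacent, so the corresponding $(-1)$-curves can be contracted together. Repeat until $r\leq4$.

If $p=3$, we reach the fan of $\P^2$, whose three maximal cones form one orbit. If $p=2$, we reach the fan $\pm u,\pm v$ of $\P^1\times\P^1$, where an orbit of maximal cones is a pair of opposite quadrants. In both cases, subdividing one orbit gives the hexagon. So the surface preceding the last contraction is $X_0$.
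\end{proof}

\section{The moduli space near a foldable surface}
\label{sec:local}

\subsection{Deformations and automorphisms}

Let $X=X_n$ be as in Lemma \ref{lem:tower}, and let $\alpha_j,\beta_j\in M$ be the weights of $T$ on the tangent plane $T_{z_j}X_{j-1}$. They are dual to the ray generators of the cone of $z_j$, so {\it they form a basis of $M$}.

\begin{proposition}
\label{prop:weights}
We have $H^2(X,TX)=0$ and $\Aut(X)=T\rtimes G$. The weights of $T$ on $H^1(X,TX)$, listed with multiplicity, are
$$g^k\alpha_j,\quad g^k\beta_j\qquad(1\leq j\leq n,\ 0\leq k<p).$$
\end{proposition}

\begin{proof}
Let $\pi:\tilde Y\to Y$ be the blow-up of a smooth complete toric surface at a set $Z$ of torus fixed points. The map $d\pi:T\tilde Y\to\pi^*TY$ is injective. Its cokernel is the sum, over the exceptional curves $E=\P(T_zY)$, of the sheaves $(T_zY\otimes\cO_E)/\cO_E(-1)$ \cite[Lemma 15.4]{Ful98}. Such a sheaf has $H^0=T_zY$ and no higher cohomology. Since $H^i(\tilde Y,\pi^*TY)=H^i(Y,TY)$, we get $H^2(T\tilde Y)\simeq H^2(TY)$ and the usual exact sequence of $T$-modules
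$$0\to H^0(T\tilde Y)\to H^0(TY)\xrightarrow{\ \mathrm{ev}\ }\bigoplus_{z\in Z}T_zY\to H^1(T\tilde Y)\to H^1(TY)\to0.$$

For $X_0\to\P^2$, the map $\mathrm{ev}:\mathfrak{pgl}_3\to\C^6$ has kernel $\ft$, hence is onto. As $T\P^2$ has no higher cohomology, neither does $TX_0$, and $H^0(TX_0)=\ft$. Vector fields in $\ft$ vanish at torus fixed points. By induction, $\mathrm{ev}=0$ at every later step, so $H^0(TX_j)=\ft$, $H^2(TX_j)=0$ and
$$H^1(TX_j)\simeq H^1(TX_{j-1})\oplus\bigoplus_{k=0}^{p-1}T_{g^kz_j}X_{j-1}.$$
This gives the weights.

Since $H^0(TX)=\ft$, the identity component of $\Aut(X)$ is $T$. Every automorphism thus normalises $T$ and preserves its open orbit. After composition with an element of $T$, it fixes the point $1$ of that orbit. It then restricts to a group automorphism of $T$, so it is toric and lies in $G$.
\end{proof}

\subsection{Terminal torus quotients}

\begin{lemma}
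\label{lem:torus}
Let a torus $T$ act diagonally on $\C^d$, with weights $m_1,\dots,m_d$ in its character lattice $M$. Suppose that $\{1,\dots,d\}$ is partitioned into blocks such that, for every block $I$:
\begin{enumerate}
\item[(a)] $\sum_{i\in I}m_i=0$;
\item[(b)] the $m_i$ with $i\notin I$ generate the group $M$.
\end{enumerate}
Then $\C^d\git T$ is a Gorenstein affine toric variety with at worst terminal singularities, and the image of $0$ is its torus fixed point.
\end{lemma}

\begin{proof}
Let $L=\{a\in\Z^d\mid\sum a_im_i=0\}$ be the lattice of relations. Let $e_i\in L^*$ be the form $a\mapsto a_i$, and let $\sigma\subset L^*_\R$ be the cone generated by the $e_i$. The invariant monomials are those with exponent in $L\cap\N^d=L\cap\sigma^\vee$, so
$$\C^d\git T=\Spec\,\C[L\cap\sigma^\vee].$$
All non-constant monomials vanish at $0$, whose image is therefore the torus fixed point.

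By (a), the indicator vector $\mathbf 1_I$ of each block lies in $L$. So does their sum $\mathbf 1=(1,\dots,1)$, and $e_i(\mathbf 1)=1$ for all $i$. Hence $\sigma$ is strictly convex, the $e_i$ are primitive, and the quotient is Gorenstein by Proposition \ref{prop:criterion}.

Now let $v=\sum\lambda_ie_i$ belong to $L^*$, where $\lambda_i\geq0$ and $\sum\lambda_i\leq1$. The numbers
$$v(\mathbf 1_I)=\sum_{i\in I}\lambda_i$$
are non-negative integers with sum at most $1$. So the $\lambda_i$ vanish outside a single block $I$. For $i\in I$, condition (b) gives a relation $a\in L$ with $a_i=1$ and $a_k=0$ for all other $k\in I$. Then $\lambda_i=v(a)$ is an integer. Thus either all the $\lambda_i$ vanish, or one equals $1$ and the others vanish. By Proposition \ref{prop:criterion}, the quotient is terminal.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

If $X$ is $\P^2$ or $\P^1\times\P^1$, then $H^1(X,TX)$ and $H^2(X,TX)$ vanish, and by Theorem \ref{theo:chart} we may take $W$ to be a point. Otherwise $X=X_n$, and we set
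$$W=H^1(X,TX)\git T,$$
with $x$ the image of $0$. By Proposition \ref{prop:weights}, $G$ acts on $W$ and (i) holds. The connected group $T$ preserves $\Om$, so $\Aut(X,\Om)=T\rtimes G_\Om$, and (ii) follows from Theorem \ref{theo:chart}.

It remains to see that $W$ is toric, Gorenstein and terminal. Divide the weights into the $2n$ blocks $(g^k\alpha_j)_k$ and $(g^k\beta_j)_k$. Condition (a) of Lemma \ref{lem:torus} is \eqref{eq:sum}. If $n\geq2$, deleting a block leaves one of the bases $(\alpha_j,\beta_j)$ intact. So (b) holds and the lemma applies.

If $n=0$, then $W$ is a point. If $n=1$ and $p=2$, the weights are $\pm\alpha_1,\pm\beta_1$, and $W=\C^2$. If $n=1$ and $p=3$, number the hexagon so that $(\alpha_1,\beta_1)$ is dual to $(u_0,u_1)$. From $gu_0=u_1-u_0$ and $gu_1=-u_0$ we get $\beta_1\circ g=\alpha_1$. Each of the two blocks then contains the basis $(\alpha_1,\beta_1)$, and the lemma applies again. \qed

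\section{Discussion: the role of the polarisation}
\label{sec:discussion}

We show that $G_\Om$ cannot be replaced by $G$ in Theorem \ref{theo:main}(ii).

\subsection{An example}
\label{sec:example}

Let $X$ be the surface with $p=3$ and $n=1$, called $Y_3$ in \cite{Tip}. Its invariant curves form a cycle with self-intersections $(-2,-1,-2)$ repeated three times. The group $G$ embeds in the symmetry group of this labelled cycle, and contains $g$ and the reflection exchanging $u_0$ and $u_1$. So $G\simeq S_3$.

Starting from $\P^2$ with lines of area $1$, perform the first three blow-ups with size $\ep$ and the next three with size $\delta$, where $0<\delta\ll\ep\ll1$. Small blow-ups of an extremal toric surface at torus fixed points are extremal \cite{APS}, so the resulting class $\Om$ contains an extremal metric. Its Futaki invariant is a $g$-invariant linear form on $\ft$. It vanishes by \eqref{eq:sum}, so the metric is cscK \cite{Cal}. The reflections in $G$ exchange $(-2)$-curves of areas $1-2\ep-\delta$ and $\ep-\delta$. Hence $G_\Om=\langle g\rangle$.

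By Section \ref{sec:local}, $H^1(X,TX)=U\oplus gU\oplus g^2U$, where $U\simeq\C^2$ has weight $\alpha_1$. So $W$ is the four-dimensional cone of decomposable tensors in $U^{\otimes3}$, and $g$ permutes the factors cyclically. The origin is an isolated singularity, and $W\setminus0=(U\setminus0)^3/T$ is simply connected. The fixed locus of $g$ is the surface $\{a\otimes a\otimes a\}$. Along it, $g$ has eigenvalues $1,1,\zeta,\zeta^2$, where $\zeta=e^{2i\pi/3}$.

The local moduli space $\overline W=W/\langle g\rangle$ is therefore $\Q$-Gorenstein, and has transversal $A_2$ singularities along a surface $S$ through $0$. The local fundamental group of its smooth locus at $0$ is $\Z/3$, with universal cover given by $W$.

\subsection{The full symmetry group gives no local model}

\begin{proposition}
\label{prop:counter}
For $(X,\Om)$ as in Section \ref{sec:example}, there is no Gorenstein terminal toric affine $G$-variety $W'$, with torus fixed point $x$, such that $(\cM,[X,\Om])\simeq(W'/G,x)$.
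\end{proposition}

\begin{proof}
Suppose there is one. We obtain a finite map of germs $\pi:(W',x)\to(\overline W,0)$, the quotient by the stabiliser $G_x$. Let $F$ be an irreducible surface through $x$ lying over $S$. Being terminal, $W'$ is smooth at a general point of $F$, and the stabiliser of that point acts on the normal plane with quotient $A_2$. Linear actions of $\Z/2$ and $S_3$ on a plane have quotients that are smooth or of type $A_1$. So $g$ fixes $F$ pointwise, with eigenvalues $1,1,\zeta,\zeta^2$. In particular $g\in G_x$, and $G$ acts faithfully.

Choose a generator of the canonical sheaf at $x$ that is an eigenvector of $g$. Its eigenvalue is the determinant of $g$ at any nearby smooth fixed point, so it equals $1$. Hence $g$ fixes no divisor through $x$ pointwise.

Assume first that $\pi$ is unramified in codimension one. By purity of the branch locus, it restricts to a connected covering of the smooth locus of $\overline W$, with group $G_x$. This forces $G_x=\langle g\rangle$ and $(W',x)\simeq(W,0)$, so $x$ is an isolated singularity. As $x$ lies in the closure of every torus orbit, it is the only singular point of $W'$. Thus $G_x=G$, a contradiction.

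So the ramification divisor $K_{W'}-\pi^*K_{\overline W}$ passes through $x$. It is $\Q$-Cartier, hence meets $F$ at some point $y\neq x$. This point is fixed by $g$, and by an involution $s$ that fixes a divisor through $y$ pointwise. So $G$ fixes $y$. We claim that $(W',y)/G$ is smooth, which contradicts $\pi(y)\in S$.

If $W'$ is smooth at $y$, the claim is Chevalley's theorem, since the conjugates of the reflection $s$ generate $G$. Otherwise, $y$ lies in the orbit of a singular proper face of the cone of $W'$. By Proposition \ref{prop:criterion}, this face is the cone over a polygon whose only lattice points are its vertices, hence over a unit square. So $(W',y)$ is a hypersurface $\{q=0\}\subset(\C^5,0)$, where $q$ starts with a quadratic form of rank $4$. We may assume that $G$ acts linearly on $\C^5$ and that $q$ is semi-invariant, hence $g$-invariant.

The eigenvalues of $g$ along $F$ give $\C^5=P\oplus E$, where $P$ is the standard representation of $S_3$ and $g$ is trivial on $E\simeq\C^3$. Take coordinates $a,b$ on $P$ that diagonalise $g$ and are exchanged by $s$. Because of its rank, the quadratic part of $q$ contains $ab$ with a non-zero coefficient. So $q$ is $G$-invariant and does not vanish identically on the fixed space of $s$. That space meets $\{q=0\}$ in dimension $3$, so it is a hyperplane, and $G$ acts trivially on $E$. Then $\C^5/G$ is smooth, with coordinates $ab$, $a^3+b^3$ and those of $E$. In these coordinates $q$ has a non-zero linear term, which proves the claim.
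\end{proof}

\end{document}
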